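\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hv}{h^\vee}

\title[Minimal $\W$-algebras and a central charge inequality]
{A central charge inequality and the characterization of minimal
$\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kawasetsu and Sakai which
characterizes the minimal $\W$-algebras of the Deligne exceptional series at
level $-\hv/6$ by modular linear differential equations of order $4$.
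Only the first two Fourier coefficients of the solutions are used. They force
equality in an inequality for Sugawara central charges, and this singles out
the Deligne series. Four of the eight conditions in the original theorem turn
out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

A modular linear differential equation (MLDE) for the characters of a vertex
operator algebra (VOA) can determine the algebra itself. The basic example is
due to Mathur, Mukhi and Sen \cite{MMS}, who found that equations of order $2$
lead to the level one affine VOAs $V_1(\g)$ of the \emph{Deligne exceptional
series} \cite{D}
\[
A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6,\ E_7,\ E_8 .
\]
Versions of this result for VOAs are proved in \cite{T}, \cite{KS} and
\cite{MNS}.

Kawasetsu and Sakai \cite{KS} obtained an analogue for the simple minimal
$\W$-algebras $\W_{-\hv/6}(\g,f_\theta)$, where $\hv$ is the dual Coxeter
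number of $\g$. It involves the equations
\begin{align}\label{eqn:fourth}
&D^4f-E_2D^3f+(3D(E_2)+\alpha_1E_4)D^2f\nonumber\\
&\qquad-\Bigl(D^2(E_2)+\frac{\alpha_1}{2}D(E_4)-\alpha_2E_6\Bigr)Df
+\alpha_3E_8f=0.\tag{$\flat_s$}
\end{align}
Here $s\in\C$, $q=e^{2\pi i\tau}$, $D=q\,d/dq$, the $E_k$ are the Eisenstein
series with constant term $1$, and
\[
\alpha_1=\frac{-25s^2+120s+1332}{7200},\quad
\alpha_2=\frac{(5s+6)^2}{14400},\quad
\alpha_3=\frac{(s-18)(s+6)(5s+6)^2}{8294400}.
\]

Let $W=W^{(0)}\oplus W^{(1)}$ be a $\frac12\Z_{\geq0}$-graded VOA, split into
its parts of integral and non-integral weight. It is \emph{conical} if
$\dim W_0=1$. A \emph{Ramond-twisted} module is a module twisted by the
automorphism which is $(-1)^j$ on $W^{(j)}$. We write $L(h)$ for the
irreducible Virasoro module of central charge $-3/5$ and lowest weight $h$, and
we consider the following conditions.

\medskip\noindent
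{\bf Main Conditions:}

\noindent
(a) For some $s\in\C$, the characters of the Ramond-twisted $W$-modules
satisfy \eqref{eqn:fourth}, and no two indices of \eqref{eqn:fourth} differ by
a non-zero integer.

\noindent
(b) There are a simple, rational, $C_2$-cofinite VOA $V$ and a simple current
$V$-module $P$ such that $W^{(0)}\cong V\otimes L(0)$ as VOAs and
$W^{(1)}\cong P\otimes L(3/4)$ as modules.

\noindent
(c) The conformal weight of $P$ is non-negative.

\noindent
(d$'$) $V$ is self-dual.

\begin{theorem}\label{thm:main}
A simple, conical, $\frac12\Z_{\geq0}$-graded vertex operator algebra $W$
which satisfies {\rm(a)}, {\rm(b)}, {\rm(c)} and {\rm(d$'$)} is isomorphic to
$\W_{-\hv/6}(\g,f_\theta)$ for some $\g\neq A_1$ in the Deligne exceptional
series.
\end{theorem}

This contains the main theorem of \cite{KS} (Theorem~8.1 there), which has the
same conclusion and assumes eight conditions (a)--(h). The first three are
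those above. Condition (d) says that $V$ is the only irreducible $V$-module of
conformal weight $0$; applied to the dual of $V$, it gives (d$'$). Conditions
(e)--(h) concern coincidences of characters, the Ramond-twisted modules of
least weight and the occurrence of $V$-modules in $W$-modules. We do not need
them.

The proof in \cite{KS}, which is the only one known to us, solves Diophantine
equations and examines up to $32$ Fourier coefficients to reach $23$ values of
$s$. It then constructs explicit solutions for each value, sorts the
$V$-modules case by case, and finally applies the classification for MLDEs of
order $2$. None of these steps occurs below, and no result of \cite{KS} is
assumed in the proof of Theorem~\ref{thm:main}.

Several ingredients come from earlier work. The auxiliary VOA $R$, its parity
argument and the two families of Ramond-twisted modules in
\S~\ref{sec:extension} are taken from \cite{KS}, and the relations of
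Lemma~\ref{lem:coeff} appear there in the variable $s$.
Lemma~\ref{lem:sugawara} follows the method of Dong and Mason \cite{DM1}.
Maruoka, Matsuo and Shimakura \cite[\S~4]{MaMS} recognized the Deligne series,
for VOAs of class $\mathcal{S}^4$, by comparing $21$ candidates with a table
of the least dimension for each $\hv$. Lemma~\ref{lem:deligne} is a closed
form of this comparison, and our passage from a conformal embedding to an
equality of VOAs is also theirs. The new point is that these bounds, combined
with one Fourier coefficient, leave no room for any other algebra.

\medskip
After an overview in \S~\ref{sec:overview}, we compute the coefficients in
\S~\ref{sec:mlde} and collect standard facts on VOAs in \S~\ref{sec:voa}. The
two bounds are proved in \S~\ref{sec:affine}, and Theorem~\ref{thm:main} in
\S~\ref{sec:extension}. The converse, which is not needed for the theorem, is
treated in \S~\ref{sec:converse}.

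\section{Overview of the proof}\label{sec:overview}

Replacing $L(0)$ and $L(3/4)$ in $W$ by the two irreducible $V_1(A_1)$-modules
gives a $\Z$-graded VOA $R$. Let $c$ be its central charge. The signs of two
Fourier coefficients show that $c<10$ and that $c$ is also the effective
central charge. The Lie algebra $\g=R_1$ has a distinguished simple ideal of
level $1$, and if $\hv$ is the dual Coxeter number of this ideal, then
\eqref{eqn:fourth} gives
\[
\dim\g-2\hv+2=\frac{(5c-2)(c+2)}{10-c}.
\]
The Sugawara central charge of $\g$ is at most $c$, and this bounds the left
side by the right side. The case of equality yields $R\cong V_1(\g)$ with $\g$
in the Deligne series, and $R$ determines $W$.

\section{Indices and first coefficients}\label{sec:mlde}

Put $t=(5s+6)/120$ and $u=(t+1/5)(4/5-t)$. Then $\alpha_1=u-t^2$,
$\alpha_2=t^2$ and $\alpha_3=-t^2u$. Let $f=q^x(a_0+a_1q+\cdots)$ be a
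solution of \eqref{eqn:fourth} with $a_0\neq0$. We call $x$ its
\emph{exponent}. The coefficients of $q$ in $E_2,E_4,E_6,E_8$ are
$-24,240,-504,480$. Hence $\varphi(x)=0$ and
$\varphi(x+1)a_1+\psi(x)a_0=0$, where
\begin{align*}
\varphi(x)&=(x^2-t^2)(x-t-1/5)(x+t-4/5),\\
\psi(x)&=24\bigl\{x^3+(10\alpha_1-3)x^2+(1-5\alpha_1-21t^2)x-20t^2u\bigr\}.
\end{align*}
In particular, the indices of \eqref{eqn:fourth} are
\begin{equation}\label{eqn:indices}
-t,\qquad t,\qquad t+1/5,\qquad 4/5-t.
\end{equation}

\begin{lemma}\label{lem:coeff}
Suppose that no two indices differ by a non-zero integer. Then
\begin{align}
(2-5t)\,a_1&=60t(10t+1)\,a_0\qquad\text{if }x=-t,\label{eqn:minus}\\
(10t+1)\,a_1&=30t(40t-1)\,a_0\qquad\text{if }x=t.\label{eqn:plus}
\end{align}
\end{lemma}

\begin{proof}
Substitution gives
\begin{align*}
\varphi(1-t)&=\tfrac{2}{25}(1-2t)(2-5t),&
\psi(-t)&=-\tfrac{24}{5}\,t(1-2t)(10t+1),\\
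\varphi(1+t)&=\tfrac{4}{25}(1+2t)(10t+1),&
\psi(t)&=-\tfrac{24}{5}\,t(1+2t)(40t-1).
\end{align*}
The factors $1\mp2t$ are non-zero, since $t$ and $-t$ do not differ by $\pm1$.
\end{proof}

\section{Vertex operator algebras}\label{sec:voa}

A VOA is \emph{strongly rational} if it is simple, rational, $C_2$-cofinite,
self-dual and of CFT type. Its central charge $c$ and the conformal weights
$h_M$ of its irreducible modules $M$ are then rational numbers \cite{DLM}, and
the characters $\chi_M=\operatorname{tr}_Mq^{L_0-c/24}$ span an
$SL_2(\Z)$-invariant space \cite{Z}. The \emph{effective central charge} is
$\tilde c=c-24\min_Mh_M$.

\subsection{Simple current extensions}
Let $B$ be strongly rational, and let $J$ be a simple current with
$J\boxtimes J\cong B$ and $h_J\in\frac12\Z_{>0}$. Assume that
$J\boxtimes X\not\cong X$ for every irreducible $B$-module $X$. We use the
following standard facts.

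\medskip\noindent
(E1) The module $B\oplus J$ has a structure of a simple vertex operator
algebra or superalgebra extending $B$ \cite[Theorem~3.9]{CKL}. The product on
$J$ is a non-zero intertwining operator $\Y$ of type $\binom{B}{J\ J}$. This
operator is unique up to a scalar, which is absorbed by rescaling $J$, so the
structure is unique up to isomorphism. For $0\neq w\in J$ we have
$\Y(w,z)w\neq0$ \cite[Proposition~11.9]{DL}. By skew-symmetry, $B\oplus J$ is
a VOA if and only if the lowest power of $z$ in $\Y(w,z)w$ is even.

\smallskip\noindent
(E2) Suppose that $B\oplus J$ is a VOA, and let $\sigma$ be the automorphism
which is $1$ on $B$ and $-1$ on $J$. For an irreducible $B$-module $X$, the
sum $X\oplus(J\boxtimes X)$ is an irreducible $(B\oplus J)$-module. It is
untwisted if $h_{J\boxtimes X}-h_X-h_J\in\Z$, and $\sigma$-twisted otherwise.
All irreducible untwisted and $\sigma$-twisted modules arise in this way. See
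\cite[\S\S~2--3]{Y}, and \cite[\S~4]{CKM} and \cite[Main Theorem~1]{McR} for
half-integral gradings.

\smallskip\noindent
(E3) If $B\oplus J$ is a VOA and $h_J\in\Z$, then it is rational and
$C_2$-cofinite \cite[\S~2]{Y}.

\subsection{Minimal $\W$-algebras}
The irreducible modules of the minimal model $L(0)$ are $L(0)$, $L(3/4)$,
$L(-1/20)$ and $L(1/5)$. Fusion with the simple current $L(3/4)$ exchanges the
first two and exchanges the last two. The irreducible $V_1(A_1)$-modules are
$A^0=V_1(A_1)$ and a simple current $A^1$. The top space of $A^1$ has weight
$1/4$ and is the doublet spanned by $e^{\pm\alpha/2}$.

Let $\g\neq A_1$ belong to the Deligne series. The highest root $\theta$ gives
an embedding $A^0\subset V_1(\g)$, and we write
$V_1(\g)=U_\g\otimes A^0\oplus P_\g\otimes A^1$. Kawasetsu
\cite[Theorem~1.1 and \S~2.2]{Kaw} proved that $U_\g$ is strongly rational,
that $P_\g$ is a simple current of weight $3/4$, and that
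\begin{equation}\label{eqn:kaw}
\W_{-\hv/6}(\g,f_\theta)\cong U_\g\otimes L(0)\oplus P_\g\otimes L(3/4)
\end{equation}
is a simple current extension. As in \cite{KS}, this description is used at
the very end, to recognize the algebra which has been found.

\section{Affine vertex operator algebras and two inequalities}
\label{sec:affine}

Let $R$ be strongly rational. By \cite{DM1} and \cite{DM2}, the Lie algebra
$R_1$ is reductive, and the subalgebra $U$ which it generates is the tensor
product of a Heisenberg VOA and of simple affine VOAs $V_k(\fs)$ with
$k\in\Z_{>0}$, one for each simple ideal $\fs$. The rank $m$ of the Heisenberg
factor is the dimension of the center of $R_1$. Thus the Sugawara vector
$\omega_U$ has central charge
\[
\gamma=m+\sum_\fs c_\fs,\qquad
c_\fs=\frac{k\dim\fs}{k+\hv_\fs}\geq\frac{\dim\fs}{1+\hv_\fs}.
\]

\begin{lemma}\label{lem:sugawara}
We have $\gamma\leq\tilde c$. If $\gamma=\tilde c$ and $R_1$ is semisimple,
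then $\omega_U$ is the conformal vector $\omega$ of $R$.
\end{lemma}

\begin{proof}
Let $C$ be the commutant of $U$, and put
$Z_X=\operatorname{tr}_Xe^{-2\pi yL_0}$ for $y>0$. Since $U$ is simple,
$U\otimes C$ embeds in $R$, so $Z_UZ_C\leq Z_R$. As $y\to0$, the
transformation $\tau\mapsto-1/\tau$ gives
\[
Z_R=O(e^{\pi\tilde c/(12y)}),\qquad
Z_U\sim\kappa\,y^{m/2}e^{\pi\gamma/(12y)}\quad(\kappa>0);
\]
for the affine factors see \cite[Chapter~13]{K}. Since $Z_C\geq1$, we obtain
$\gamma\leq\tilde c$. If $\gamma=\tilde c$ and $m=0$, then $Z_C$ is bounded,
so $C$ is finite-dimensional. But $C$ contains $L_{-1}^n(\omega-\omega_U)$ for
all $n\geq0$, and $L_{-1}$ is injective in positive weights. Therefore
$\omega=\omega_U$.
\end{proof}

The second inequality involves the function
\[
H(x)=\frac{6(x+2)}{10-x}=\frac{72}{10-x}-6,
\]
which is strictly increasing for $x<10$ and satisfies $H(1)=2$, $H(2)=3$.

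\begin{lemma}\label{lem:deligne}
Let $\fs$ be a simple Lie algebra with dual Coxeter number $\hv$, and put
$x=\dim\fs/(1+\hv)$. Then $x\geq1$. If $x<10$, then $\hv\leq H(x)$, with
equality if and only if $\fs$ belongs to the Deligne exceptional series.
\end{lemma}

\begin{proof}
Write $n=\hv\geq2$. Both claims follow if $\delta=(n+6)x-2(5n-6)$ is
non-negative and vanishes exactly on the Deligne series.
For $\mathfrak{sl}_n$ we have $x=n-1$ and $\delta=(n-2)(n-3)$.
For $\mathfrak{so}_{n+2}$ with $n\geq5$ we have $x=(n+2)/2$ and
$\delta=(n-6)^2/2$.
For $\mathfrak{sp}_{2n-2}$ with $n\geq3$ the dimension $(n-1)(2n-1)$ exceeds
that of $\mathfrak{sl}_n$, so $\delta>0$.
The exceptional algebras have $(n,\dim\fs)=(4,14)$, $(9,52)$, $(12,78)$,
$(18,133)$, $(30,248)$, and each gives $\delta=0$.
\end{proof}

We also recall that for $\g$ in the Deligne series, with $V_1(\g)$ of central
charge $c\leq8$, every non-vacuum irreducible $V_1(\g)$-module has conformal
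weight $(c+2)/12$. The values are $1/4$, $1/3$, $2/5$, $1/2$, $3/5$, $2/3$,
$3/4$, and for $E_8$ there is no such module.

\section{Characterization of the minimal $\W$-algebras}\label{sec:extension}

Let $W$ be as in Theorem~\ref{thm:main}. Since $W$ is conical, $V$ is of CFT
type, and so it is strongly rational. Since $W$ is simple, the product on
$W^{(1)}$ is non-zero, and so $P\boxtimes P\cong V$. The weights of $W^{(1)}$
lie in $1/2+\Z$, and hence $h_P\in3/4+\Z_{\geq0}$ by (c). We put
$p=\dim P_{3/4}$. The theorem will follow from three propositions.

\begin{proposition}\label{prop:R}
The extension $R=V\otimes A^0\oplus P\otimes A^1$ is a strongly rational
vertex operator algebra.
\end{proposition}

\begin{proof}
Take $0\neq w\in P$, and let $z^n$ be the lowest power in $\Y(w,z)w$. For a
top vector $v$ of $L(3/4)$, the series $\Y(v,z)v$ begins with a non-zero
multiple of $z^{-3/2}|0\rangle$. Applying (E1) to $w\otimes v\in W$, we see
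that $n-3/2$ is even. The series $\Y(e^{\alpha/2},z)e^{\alpha/2}$ begins with
a non-zero multiple of $z^{1/2}e^\alpha$. As $n+1/2$ is even, (E1) applied to
$w\otimes e^{\alpha/2}$ shows that $R$ is a simple VOA.

The weights of $P\otimes A^1$ are positive integers, so $R$ is of CFT type,
and it is rational and $C_2$-cofinite by (E3). Finally, $L_1$ annihilates the
weight one space of $V\otimes A^0$ by (d$'$), and that of $P\otimes A^1$ by
the grading. Hence $R$ is self-dual \cite{Li}.
\end{proof}

From now on $c$, $\tilde c$, $U$ and $\gamma$ refer to $R$. The central charge
of $W$ is $c-8/5$.

\begin{proposition}\label{prop:c}
We have $\tilde c=c<10$ and
\begin{equation}\label{eqn:a}
\dim V_1+p+1=\frac{(5c-2)(c+2)}{10-c}.
\end{equation}
\end{proposition}

\begin{proof}
By (E2), an irreducible $R$-module has the form
$K=M\otimes A^0\oplus N\otimes A^1$, where $M$ is an irreducible $V$-module,
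$N=P\boxtimes M$ and $h_N-h_M\in3/4+\Z$. By (E2) again,
\begin{align*}
F(K)&=M\otimes L(-1/20)\oplus N\otimes L(1/5),\\
G(K)&=M\otimes L(3/4)\oplus N\otimes L(0)
\end{align*}
are Ramond-twisted $W$-modules. Since $h_K=\min\{h_M,h_N+1/4\}$, their
characters have the exponents
\begin{equation}\label{eqn:exponents}
x_K=h_K-\frac{c}{24}+\frac1{60},\qquad
y_K=\begin{cases}x_K+4/5&\text{if }h_N>h_M,\\
x_K-1/5&\text{if }h_N<h_M,\end{cases}
\end{equation}
respectively. By (a), these numbers are among the indices
\eqref{eqn:indices}. In particular $t$ is real.

\medskip\noindent
{\bf 1.} \emph{We have $t\neq0$, and $-|t|$ is the exponent of a
Ramond-twisted character.}
Since $R_1$ contains $A_1$, Lemmas~\ref{lem:sugawara} and \ref{lem:deligne}
give $\tilde c\geq\gamma\geq1$. So some $K$ has $x_K\leq-1/24+1/60<0$. If
$x_K=\pm t$, we are done. If $x_K=t+1/5$, then $t<0$ and $y_K\in\{t+1,t\}$;
as $t+1$ is not an index by (a), we get $y_K=t$. If $x_K=4/5-t$, then
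$y_K<4/5<t$ and $y_K\neq x_K$, which leaves only $y_K=-t$.

\medskip\noindent
{\bf 2.} \emph{We have $-1/10<t<2/5$.}
The character found in Step~1 has $a_0>0$ and $a_1\geq0$. If $t>0$, the right
side of \eqref{eqn:minus} is positive, so $t<2/5$. If $t<0$, the right side of
\eqref{eqn:plus} is positive, so $t>-1/10$.

\medskip\noindent
{\bf 3.} \emph{We have $x_R=-t<0$.}
By Step~2, every index is less than $9/10$. Since $h_P>0$, the number
$y_R=x_R+4/5$ is an index, so $x_R<1/10$. The indices $t+1/5$ and $4/5-t$
exceed $1/10$, so $x_R=\pm t$. But $t+4/5$ is an index only if $t=0$ or
$t=-2/5$. Hence $x_R=-t$. The character of
$F(R)=V\otimes L(-1/20)\oplus P\otimes L(1/5)$ is therefore
\[
q^{-t}\bigl(1+(\dim V_1+1+p)\,q+\cdots\bigr),
\]
and \eqref{eqn:minus} gives
\begin{equation}\label{eqn:at}
\dim V_1+p+1=\frac{60t(10t+1)}{2-5t}.
\end{equation}
The left side is positive, so $t>0$ by Step~2.

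\medskip
Now $0<t<2/5$, so $x_R=-t$ is the least index. By \eqref{eqn:exponents} we
have $h_K\geq0$ for all $K$, that is, $\tilde c=c$. Moreover $x_R=-t$ means
$c=24t+2/5$. This gives $c<10$ and turns \eqref{eqn:at} into \eqref{eqn:a}.
\end{proof}

\begin{proposition}\label{prop:affine}
The Lie algebra $\g=R_1$ belongs to the Deligne exceptional series, and
$\g\neq A_1$. Moreover $R\cong V_1(\g)$, and $A^0$ is the subalgebra attached
to a highest root.
\end{proposition}

\begin{proof}
Let $\fa\cong A_1$ be the weight one space of $A^0$. As an $\fa$-module,
\[
\g=\fa\oplus V_1\oplus(P_{3/4}\otimes\C^2),
\]
with $V_1$ trivial. The adjoint representation occurs only once, so $\fa$ lies
in a single simple ideal $\g_0$. Write $\g=\g_0\oplus\g'$ as a sum of ideals.
Choose positive roots of $\g_0$ for which the coroot $\alpha^\vee$ of $\fa$ is
a dominant element of the Cartan subalgebra. The extreme eigenvalues $\pm2$ of
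$\operatorname{ad}\alpha^\vee$ have multiplicity one, so their eigenspaces are
the highest and lowest root spaces. Thus $\fa$ is the subalgebra of the
highest root, and $\g_0$ has level $1$ because $\fa$ does.

Let $\hv$ be the dual Coxeter number of $\g_0$, and put
$c_0=\dim\g_0/(1+\hv)$. Evaluating the Killing form on $\alpha^\vee$ gives
$4\hv=8+2p$. Hence
\[
\dim V_1+p+1=\dim\g-p-2=c_0(1+\hv)+\dim\g'-2\hv+2.
\]
The right side of \eqref{eqn:a} equals $(c-2)H(c)+c+2$. So \eqref{eqn:a}
becomes
\begin{equation}\label{eqn:exact}
\dim\g'=(c_0-2)\bigl(H(c)-\hv\bigr)+(c-c_0)\bigl(1+H(c)\bigr).
\end{equation}

On the other hand, $1\leq c_0\leq\gamma\leq c<10$ by
Lemmas~\ref{lem:sugawara} and \ref{lem:deligne} and Proposition~\ref{prop:c}.
A simple ideal $\fs$ of $\g'$, of level $k$, has $c_\fs\leq c-c_0\leq c-1$. So
$\hv_\fs\leq H(c-1)$ by Lemma~\ref{lem:deligne}, and
\[
\dim\fs=c_\fs(1+\hv_\fs/k)\leq c_\fs\bigl(1+H(c-1)\bigr).
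\]
The center contributes exactly its dimension to $\gamma$. Summing, we get
$\dim\g'\leq(c-c_0)(1+H(c-1))$. Together with \eqref{eqn:exact} this gives
\begin{equation}\label{eqn:key}
(c_0-2)\bigl(H(c)-\hv\bigr)+(c-c_0)\bigl(H(c)-H(c-1)\bigr)\leq0.
\end{equation}

\medskip\noindent
{\bf The case $\hv\geq3$.}
We have $3\leq\hv\leq H(c_0)\leq H(c)$, and so $c_0\geq2$. Both terms in
\eqref{eqn:key} are therefore non-negative, and both vanish. The second gives
$c=c_0$, so that $\gamma=c$ and $\g'=0$. The first gives $\hv=H(c_0)$ if
$c_0>2$, and if $c_0=2$ the same equality follows from $3\leq\hv\leq H(2)=3$.
By Lemma~\ref{lem:deligne}, $\g$ belongs to the Deligne series.

\medskip\noindent
{\bf The case $\hv=2$.}
Here $\g_0=\fa$ and $c_0=1$, and \eqref{eqn:exact} and \eqref{eqn:key} read
\[
\dim\g'=\frac{(c-1)(5c+14)}{10-c},\qquad
\frac{8(c-1)(c-2)}{(10-c)(11-c)}\leq0.
\]
If $\g'=0$, then $c=1=\gamma$. Otherwise $2\leq\gamma\leq c\leq2$, so $\g'$
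has dimension $3$ and contributes $1$ to $\gamma$. It is then $A_1$ at
level~$1$. Thus $U=A^0$ or $U=A^0\otimes A^0$.

\medskip
In both cases $\g$ is semisimple and $\gamma=\tilde c$, so $\omega_U=\omega$
by Lemma~\ref{lem:sugawara}. The VOA $U$ is rational, and its non-vacuum
irreducible modules have conformal weights strictly between $0$ and $1$. Since
$R$ has integral weights and $\dim R_0=1$, it follows that $R=U$. If $\hv=2$,
then $A^0$ is a tensor factor of $R$, which contradicts $P\neq0$. So
$\hv\geq3$ and $R=V_1(\g)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Taking the multiplicity spaces of $A^0$ and $A^1$ in
Proposition~\ref{prop:affine}, we obtain $V\cong U_\g$ and $P\cong P_\g$. By
(b) and \eqref{eqn:kaw}, both $W$ and $\W_{-\hv/6}(\g,f_\theta)$ are simple
current extensions of $U_\g\otimes L(0)$ by $P_\g\otimes L(3/4)$. They are
isomorphic by (E1).
\end{proof}

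\section{The converse}\label{sec:converse}

For completeness we show that the Main Conditions do hold for the
$\W$-algebras. The argument is that of \cite[Theorem~7.1]{KS}, made uniform in
$\g$ by \eqref{eqn:exponents}.

\begin{proposition}
If $\g\neq A_1$ belongs to the Deligne exceptional series, then
$\W_{-\hv/6}(\g,f_\theta)$ satisfies {\rm(a)}, {\rm(b)}, {\rm(c)} and
{\rm(d$'$)}, with $s=6(7\hv-18)/(5(\hv+6))$.
\end{proposition}

We use two facts. First, the Ramond-twisted characters of a $C_2$-cofinite,
$\Z_2$-rational, conical VOA span an $SL_2(\Z)$-invariant space \cite{vE}, and
our algebras are of this kind \cite{Kaw}. Second, if $n$ holomorphic
$q$-series span an invariant space and have distinct exponents with sum
$n(n-1)/12$, then they solve a monic MLDE of order $n$ and weight $0$
\cite[Theorems~3.7 and 4.3]{Mas}. For $n=4$ such an equation has three free
coefficients, in $\C E_4$, $\C E_6$ and $\C E_8$, and is determined by its
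indices.

\begin{proof}
Only (a) needs proof, by \eqref{eqn:kaw}. Take $R=V_1(\g)$, so that
$c=2(5\hv-6)/(\hv+6)$ and $s=c-8/5$. Then $t=(5c-2)/120$ lies between $0$ and
$2/5$, and any two indices differ by less than $1$. By (E2), the irreducible
Ramond-twisted modules are the $F(K)$ and $G(K)$. For $K=R$ their exponents
are $-t$ and $4/5-t$.

If $K\neq R$, then $h_K=(c+2)/12$, and the highest weight of $K$ takes the
value $1$ on $\theta^\vee$. So $h_K=h_N+1/4\leq h_M$, and the exponents are
$t+1/5$ and $t$. The diagram automorphisms fix $\theta^\vee$ and permute these
modules $K$ transitively, so $\chi_M$ and $\chi_N$ do not depend on $K$. For
$\g\neq E_8$ we thus have four characters with the exponents
\eqref{eqn:indices}, which are distinct since $t<3/10$. Their sum is $1$, so
the characters satisfy \eqref{eqn:fourth}.

For $\g=E_8$ there are two characters, with exponents $-19/60$ and $29/60$.
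They satisfy a monic MLDE $\mathcal{L}f=0$ of order $2$. Put
$\vartheta_k=D-kE_2/12$. Since $t+(t+1/5)=5/6$, we can choose $\kappa$ so that
$(\vartheta_6\vartheta_4+\kappa E_4)\mathcal{L}f=0$ has the further indices
$t$ and $t+1/5$. This equation is \eqref{eqn:fourth}.
\end{proof}

\end{document}
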